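\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde{O}}

\title{Approximate Counting of Permutation Patterns\\ without Case Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Eliezer, Mitrovi\'c, and Srivastava [2026] showed that the copies of any
permutation pattern of length $k\le 5$ in a sequence can be counted to within a
factor of $1+\eps$, deterministically and in near-linear time. Their proof
treats the patterns of length four class by class, builds a data structure for
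counting increasing pairs in rectangles, and settles length five by a computer
enumeration of 512 cases.

We give a short, self-contained proof that treats all patterns at once and needs
none of these three steps. We show that any connected system of at most $k+1$
coordinate comparisons among $k$ points, for fixed $k$, can be approximately
counted in near-linear time. A pattern is defined by $2k-2$ comparisons, and
divide and conquer removes two of them. The length of the pattern then enters
through a single inequality: $2k-4\le k+1$.
\end{abstract}

\section{Introduction}

Many statistics of ranked data, from the number of inversions to the quantities
behind nonparametric independence tests, are counts of small order patterns; see
\cite{EL21}. Let $f\colon[n]\to\R$ be a sequence, where $[n]=\{1,\dots,n\}$, and
let $\sigma$ be a permutation of $[k]$, which we call a \emph{$k$-pattern}.
Indices $i_1<\dots<i_k$ form a \emph{copy} of $\sigma$ if $f(i_j)<f(i_\ell)$
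holds exactly when $\sigma(j)<\sigma(\ell)$. We want to count copies when $k$ is
a small constant.

\paragraph{Detection and exact counting.}
For fixed $k$, Guillemot and Marx \cite{GM14} decide in linear time whether a
copy exists. Exact counting takes near-linear time for $k\le3$ and for eight of
the $4$-patterns \cite{EL21}. For the other sixteen, Dudek and Gawrychowski
\cite{DG20} proved it equivalent to counting $4$-cycles in sparse graphs, for
which no near-linear algorithm is known. For $k=5$, the $\tO(n^{7/4})$ bound of
Beniamini and Lavee \cite{BL25} was recently improved to $O(n^{1.725})$ by
Ben-Eliezer and Even \cite{BE26}.

\paragraph{Approximate counting.}
Ben-Eliezer, Mitrovi\'c, and Srivastava \cite{BMS26} found that allowing a small
relative error brings the running time down to near-linear for all $k\le5$.
Later work has turned to longer patterns. There is a randomized
$\tO(n^{7/4})$-time approximation for $k=6$ \cite{BE26}, and Opler \cite{Opl26}
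ruled out time $n^{o(k/\log k)}$ for general $k$ under the exponential-time
hypothesis. For $k=5$, the only proof of a near-linear bound that we know of is
the original, computer-assisted one. A randomized variant is sketched in
\cite{BMS26}, but it still needs an enumeration of cases.

\subsection{Our Results}

We give a new proof of the main theorem of \cite{BMS26}.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a pattern of length $k\le5$ and let $0<\eps\le1$. Given
$f\colon[n]\to\R$, a deterministic algorithm approximates the number of copies of
$\sigma$ in $f$ to within a factor of $1+\eps$ in time
$n\cdot(\eps^{-1}\log n)^{O(1)}$.
\end{theorem}

The sequence may have repeated values. The proof uses two standard tools,
orthogonal range counting and the approximation of a monotone sum by a few of its
terms, and we include proofs of both. The listing algorithm and the data
structure for increasing pairs in \cite{BMS26} are separate results, which we
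neither use nor reprove.

\subsection{Our Techniques}

View a pattern as a multigraph with one vertex per entry, one edge for each two
entries adjacent in position, and one edge for each two entries adjacent in
value. This is the incidence graph of \cite{AR08,BKM21}, with parallel edges
kept. Each of its $2k-2$ edges stands for one comparison. The proof has three
steps.

\paragraph{Forests (Section~\ref{sec:forests}).}
A leaf takes part in one comparison, so the number of ways to place the other
points is monotone in one of its coordinates. A few positions of the leaf
therefore determine the count approximately. By recursion, a forest can be
approximately counted in polylogarithmic time, even if each point is confined to
its own query rectangle.

\paragraph{Sparse graphs (Section~\ref{sec:sparse}).}
In a connected graph with $k$ vertices and at most $k+1$ edges, deleting a vertex
$v$ of maximum degree leaves a component that is a tree. For each candidate point
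for $v$, we approximately count the ways to place this tree and record the answer
as a weight on the candidate. We then discard the tree and repeat.

\paragraph{Separators (Section~\ref{sec:patterns}).}
Splitting a copy by a vertical and a horizontal line makes two comparisons
automatic, and leaves $2k-4\le k+1$ edges. If the remaining graph is connected,
the previous step applies. Otherwise the count is a product of counts of two
shorter patterns.

\subsection{Discussion}

\paragraph{Relation to earlier work.}
From \cite{BMS26} we take the plan of combining separators, one fixed entry, and
nested monotone sums. The product formula also appears there, for two exceptional
configurations. Dyadic separators were used earlier, for exact counting, in
\cite{DG20}. Fixing a variable in order to break cycles is the cycle-cutset
method of constraint satisfaction \cite{Dec90}, and passing counts along a tree
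as weights underlies the corner trees of \cite{EL21} and the pattern trees of
\cite{BL25}.

What we add is the observation that degrees and edge counts alone supply the
monotonicity that \cite{BMS26} verifies case by case. Lemma~\ref{lem:graph}
replaces the computer search and the separate arguments for $4$-patterns. The
weights replace the data structure for increasing pairs. No exact counting
algorithm is needed as a base case.

\paragraph{Longer patterns.}
For $k=6$ the separators leave eight edges, one too many, and the conclusion of
Lemma~\ref{lem:graph} can fail. For example, splitting $216345$ in the middle of
both axes gives a hexagon with two opposite edges doubled.
Lemma~\ref{lem:forest} is also unlikely to extend to all graphs. Already for the
pattern $132$, detection with one query rectangle per entry is equivalent to
online set disjointness \cite{BE26}.

\section{Preliminaries}

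We work in the Word RAM model, where two values of $f$ are compared in constant
time. By sorting, replace the values of $f$ by their ranks, giving equal values
equal ranks. The input becomes a set $P$ of points $(i,f(i))$ in the grid
$[n]^2$. After enlarging the grid, we may assume that $n\ge2$ is a power of two.
Write $x(p)$ and $y(p)$ for the coordinates of a point $p$. Letting $p_v$ be the
point that plays the value $v$ of the pattern, the copies of $\sigma$ are exactly
the tuples $(p_1,\dots,p_k)\in P^k$ with
\begin{equation}\label{eq:chains}
x(p_{\sigma(1)})<\dots<x(p_{\sigma(k)})
\qquad\text{and}\qquad
y(p_1)<\dots<y(p_k).
\end{equation}
We use \eqref{eq:chains} as the definition of a copy in any set
$P\subseteq[n]^2$.

Fix $\delta\in(0,1]$. From now on, $\tO(\cdot)$ hides factors of
$(\delta^{-1}\log n)^{O(1)}$. A \emph{$c$-estimate} of an integer $Z\ge0$ is an
integer between $Z$ and $(1+\delta)^cZ$. A sum of $c$-estimates is a $c$-estimate
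of the sum. The exponents add when we multiply two estimates, or when we estimate
an estimate.

\subsection{Segment trees}

A multiset of points is stored as a list of distinct points with integer
multiplicities, which are always bounded by $n^{O(1)}$. Cardinalities count
multiplicity. A \emph{rectangle} is a product of two, possibly empty, intervals
of $[n]$. The following textbook fact is proved in Appendix~\ref{app:range}.

\begin{lemma}[Range counting]\label{lem:range}
A multiset $Q$ with $m$ distinct points of $[n]^2$ can be preprocessed in time
$O(m\log^2n)$ so that $|Q\cap R|$ can be computed for any rectangle $R$ in time
$O(\log^2n)$.
\end{lemma}

\subsection{Birg\'e decomposition}

The next lemma goes back to Birg\'e \cite{Bir87} and, in discrete form, to
Har-Peled \cite{Har06}.

\begin{lemma}[Monotone sums]\label{lem:birge}
Given an integer $N\ge1$, set $t_1=1$ and
$t_{j+1}=\min\{\lceil(1+\delta)t_j\rceil,\,N+1\}$, stopping when $t_{r+1}=N+1$.
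Then $r=O(1+\delta^{-1}\log N)$, and every sequence $z_1\ge\dots\ge z_N\ge0$
satisfies
\[
\sum_{i=1}^N z_i\;\le\;\sum_{j=1}^r(t_{j+1}-t_j)\,z_{t_j}
\;\le\;(1+\delta)\sum_{i=1}^N z_i .
\]
\end{lemma}

\begin{proof}
The bound on $r$ follows from $(1+\delta)^{r-1}\le t_r\le N$. The sequence $z$ is
a nonnegative combination of sequences that consist of $s\in[N]$ ones followed by
zeros, so by linearity it suffices to treat these. If $t_j\le s<t_{j+1}$, the
middle sum telescopes to $t_{j+1}-1$, and
$s\le t_{j+1}-1\le(1+\delta)t_j\le(1+\delta)s$.
\end{proof}

\section{Forests via Birg\'e Decomposition}\label{sec:forests}

\begin{definition}[System of comparisons]
A \emph{system} is a loopless multigraph $G=(V,E)$ of constant size, in which
each vertex $v$ has a multiset $P_v$ of \emph{candidate} points in $[n]^2$, and
each edge, with its ends suitably named $u$ and $w$, carries one comparison:
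either $x(p_u)<x(p_w)$ or $y(p_u)<y(p_w)$. A \emph{solution} is a choice of
$p_v\in P_v$ for all $v\in V$ that satisfies every comparison.
\end{definition}

A solution is counted as many times as the product of the multiplicities of its
points. We write $m\ge1$ for an upper bound on the number of distinct points in
each $P_v$. Parallel edges count separately toward degrees, and two parallel
edges form a cycle.

\begin{lemma}[Forest queries]\label{lem:forest}
A system whose graph is a forest can be preprocessed in time $\tO(m)$ to answer
the following query in time $\tO(1)$: given rectangles $(R_v)_{v\in V}$, return
an $|E|$-estimate of the number of solutions with $p_v\in R_v$ for all $v$.
\end{lemma}

\begin{proof}
Preprocess each $P_v$ by Lemma~\ref{lem:range}. We answer queries by induction on
$|E|$. If there are no edges, return $\prod_v|P_v\cap R_v|$.

Otherwise let $u$ be a leaf and $w$ its neighbor. By symmetry (swapping or
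reversing the axes), assume that their comparison is $x(p_u)<x(p_w)$. Let
$N=|P_u\cap R_u|$, and return $0$ if $N=0$. Let $s_1\le\dots\le s_N$ be the
$x$-coordinates of the points of $P_u\cap R_u$, repeated according to
multiplicity. Let $z_i$ be the number of solutions of $G-u$ in the given
rectangles, with $R_w$ shrunk to $R_w\cap\{x>s_i\}$. Since $u$ takes part in no
other comparison, the count we want is $\sum_i z_i$. Moreover
$z_1\ge\dots\ge z_N$, because the shrunken rectangles are nested.

We evaluate the middle sum of Lemma~\ref{lem:birge}. As $N\le n^{O(1)}$, it
involves only $O(\delta^{-1}\log n)$ indices $i$. For each of them, find $s_i$ by
binary search, as the least $s$ with $|P_u\cap R_u\cap\{x\le s\}|\ge i$. Then one
query to the forest $G-u$ gives an $(|E|-1)$-estimate of $z_i$. The resulting sum
is an $|E|$-estimate of $\sum_i z_i$. The recursion has constant depth, so the
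query takes time $\tO(1)$.
\end{proof}

\section{Sparse Systems via Reweighting}\label{sec:sparse}

This section handles graphs with up to two independent cycles.

\begin{proposition}\label{prop:sparse}
If the graph of a system is connected and $|E|\le|V|+1$, then an $|E|$-estimate
of its number of solutions can be computed in time $\tO(m)$.
\end{proposition}

We need one fact about graphs.

\begin{lemma}\label{lem:graph}
Let $G=(V,E)$ be a connected loopless multigraph with $|V|\ge2$ and
$|E|\le|V|+1$, and let $v$ be a vertex of maximum degree. Then some component of
$G-v$ is a tree, possibly a single vertex.
\end{lemma}

\begin{proof}
If $\deg v\le2$, then $G$ is a path or a cycle, and every component of $G-v$ is a
path. If $\deg v\ge3$, then $G-v$ has $|V|-1$ vertices and at most $|V|-2$ edges.
So one of its components has fewer edges than vertices, and that component is a
tree.
\end{proof}

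\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
We use induction on $|V|$. If $V=\{v\}$, return $|P_v|$. Otherwise take a vertex
$v$ and a tree component $T$ of $G-v$ from Lemma~\ref{lem:graph}.

Every edge leaving $T$ ends at $v$. Once we fix $p_v=p$, each such edge bounds
one coordinate of one vertex of $T$ by a known number. Together these edges
confine each vertex $u$ of $T$ to a rectangle $R_u(p)$, which is the whole grid
if $u$ is not adjacent to $v$. Let $h(p)$ be the number of solutions of $T$ in
these rectangles. A solution of $G-T$ with $p_v=p$ extends to a solution of $G$
in exactly $h(p)$ ways. Hence deleting $T$ and multiplying the multiplicity of
each $p\in P_v$ by $h(p)$ leaves the number of solutions unchanged.

We perform this operation with the $|E(T)|$-estimate of Lemma~\ref{lem:forest} in
place of $h(p)$. This takes one query per distinct point of $P_v$, so time
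$\tO(m)$ in all. It adds no new points, and multiplicities remain $n^{O(1)}$. The
number of solutions of the new system is an $|E(T)|$-estimate of the original
number.

The graph $G-T$ is connected, because every component of $G-v$ has an edge to
$v$. If $T$ has $t$ vertices, we removed at least $t$ edges: the $t-1$ edges of
$T$, and at least one edge to $v$. So the induction hypothesis applies to the new
system, and it yields an estimate of the original count with exponent
$|E(T)|+|E(G-T)|\le|E|$.
\end{proof}

\section{All Patterns of Length at Most $5$ via Separators}\label{sec:patterns}

\subsection{Separators}

The \emph{dyadic intervals} are those obtained from $[n]$ by repeated halving,
including $[n]$ itself. A \emph{box} is a product of two dyadic intervals. Every
grid point lies in $(1+\log_2n)^2$ boxes.

Let $k\ge2$. Each copy of $\sigma$ lies in a unique smallest box $B$. It is the
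only box containing the copy whose vertical and horizontal midlines, the
\emph{separators}, both have points of the copy on either side. The copy has
\emph{type} $(B,a,b)$ if $a$ of its points lie in the left half of $B$ and $b$ of
them lie in the lower half. Thus $a,b\in[k-1]$.

The copies of type $(B,a,b)$ are described by a system on the vertex set $[k]$;
see Figure~\ref{fig:example}. Put
\[
L=\{\sigma(1),\dots,\sigma(a)\}\qquad\text{and}\qquad D=\{1,\dots,b\}.
\]
Assign to $v$ the quadrant of $B$ that is in the left half exactly when $v\in L$,
and in the lower half exactly when $v\in D$. Let $P_v$ consist of the points of
$P$ in this quadrant. The edges are the $2k-2$ comparisons between consecutive
terms of \eqref{eq:chains}, except for
\[
x(p_{\sigma(a)})<x(p_{\sigma(a+1)})\qquad\text{and}\qquad y(p_b)<y(p_{b+1}).
\]
The quadrants already enforce these two, so the solutions are exactly the copies
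of type $(B,a,b)$. The graph $G_{a,b}$ of this system has $2k-4$ edges. Its
$x$-comparisons form two paths, with vertex sets $L$ and $[k]\setminus L$. Its
$y$-comparisons form two paths, with vertex sets $D$ and $[k]\setminus D$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  pt/.style={draw,circle,fill=white,inner sep=2pt}]
\draw[gray] (0.3,0.3) rectangle (5.7,5.7);
\draw[gray] (1.5,0.3) -- (1.5,5.7);
\draw[gray] (0.3,2.5) -- (5.7,2.5);
\node[pt] (v1) at (0.9,1) {$1$};
\node[pt] (v3) at (2,3) {$3$};
\node[pt] (v4) at (3,4.1) {$4$};
\node[pt] (v2) at (4,1.9) {$2$};
\node[pt] (v5) at (5,5) {$5$};
\draw[thick] (v3) to[bend right=25] (v4);
\draw[thick] (v4) -- (v2);
\draw[thick] (v2) -- (v5);
\draw[thick,dashed] (v1) -- (v2);
\draw[thick,dashed] (v3) to[bend left=25] (v4);
\draw[thick,dashed] (v4) -- (v5);
\end{tikzpicture}
\caption{The graph $G_{1,2}$ for $\sigma=13425$, with the separators in gray (not
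to scale). Solid edges compare $x$-coordinates and dashed edges compare
$y$-coordinates. Vertex $4$ has maximum degree. Deleting it leaves the single
vertex $3$ and the path $1,2,5$, and each of these can be turned into a weight on
the candidates for $4$.}
\label{fig:example}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:main}}

We show by induction on $k\le5$ that, for every $k$-pattern $\sigma$ and every
set $P\subseteq[n]^2$, a $2k$-estimate of the number of copies of $\sigma$ in $P$
can be computed in time $\tO(1+|P|)$. For $k=1$, return $|P|$.

Let $k\ge2$. List all pairs $(B,p)$ in which $B$ is a box and $p\in P\cap B$, and
sort them by $B$. This produces all the nonempty sets $P\cap B$, whose total size
is $O(|P|\log^2n)$. Every copy has exactly one type. It therefore suffices, for
each such $B$ and all $a,b\in[k-1]$, to compute a $2k$-estimate of the number of
copies of type $(B,a,b)$ in time $\tO(|P\cap B|)$, and to add up the results.

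\paragraph{The graph $G_{a,b}$ is connected.}
Since $k\le5$, it has $2k-4\le k+1$ edges, and Proposition~\ref{prop:sparse}
applies with $m=|P\cap B|$.

\paragraph{The graph $G_{a,b}$ is disconnected.}
The sets $L$ and $[k]\setminus L$ are each spanned by a path, so they are the two
components. The same is true of $D$ and $[k]\setminus D$, so the two partitions
coincide. Hence the vertices of each component share one quadrant, and its edges
form one $x$-chain and one $y$-chain through all its vertices, as in
\eqref{eq:chains}. Its solutions are thus the copies of a shorter pattern among
the points of $P$ in that quadrant. The two patterns have lengths $a$ and $k-a$,
and the count we want is the product of their counts. By induction we obtain a
$2a$-estimate and a $2(k-a)$-estimate in time $\tO(|P\cap B|)$. Their product is
a $2k$-estimate.

\medskip
This completes the induction. Finally, take $\delta=1/\lceil20/\eps\rceil$, so
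that $(1+\delta)^{2k}\le e^{\eps/2}\le1+\eps$. Every step is deterministic, and
the total running time is $n\cdot(\eps^{-1}\log n)^{O(1)}$. \qed

\appendix

\section{Segment Trees}\label{app:range}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Form all pairs $(I,p)$ in which $p$ is one of the $m$ distinct points of $Q$ and
$I$ is a dyadic interval containing $x(p)$. There are $O(m\log n)$ of them. Sort
them by $I$ and then by $y(p)$, and store the prefix sums of the multiplicities.
This takes time $O(m\log^2n)$. Given a rectangle $X\times Y$, split $X$ into
$O(\log n)$ disjoint dyadic intervals. For each such interval $I$, the pairs
$(I,p)$ with $y(p)\in Y$ are consecutive in the sorted list, so two binary
searches and a subtraction give their total multiplicity. Return the sum of these
totals.
\end{proof}

\end{document}
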